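\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\ab}{\operatorname{ab}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[The local limit theorem on the Heisenberg group]{A short proof of the local limit theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local limit theorem of Diaconis and Hough on the Heisenberg group, with uniformity under all left and right translations and with the optimal rate under Cram\'er's condition. Because a product is a quadratic function of its factors, the squared modulus of its characteristic function is an expected product of cosines. This leads to a single majorant, valid at every abelian frequency. The optimal rate is extracted from the majorant by dilating the step which is replaced in Lindeberg's method.
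\end{abstract}

\maketitle

\section{Introduction}

The real Heisenberg group $G=\bH(\bR)$ consists of the matrices
\begin{equation}
[x,y,z]=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad x,y,z\in\bR.
\end{equation}
It carries the dilations $d_r[x,y,z]=[rx,ry,r^2z]$ and the projection $p[x,y,z]=(x,y)$ onto its abelianization $\bR^2$. Given a Borel probability measure $\mu$ on $G$, write $\mu_{\ab}$ for its image under $p$, and $\mu^{*N}$ for the law of a product of $N$ independent samples from $\mu$. The following hypotheses are in force throughout.
\begin{enumerate}
\item[i.] \emph{Moments.} The coordinates have finite moments of all orders under $\mu$. This holds if $\mu$ has compact support.
\item[ii.] \emph{Centered.} The mean of $\mu_{\ab}$ is zero.
\item[iii.] \emph{Non-lattice.} The characteristic function of $\mu_{\ab}$ satisfies $|\hat\mu_{\ab}(\alpha)|<1$ for all $\alpha\neq0$.
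\end{enumerate}
The measures $d_{1/\sqrt N}\mu^{*N}$ then converge to a Gaussian measure $\nu$ on $G$, which is described in Section \ref{background}. Put $\langle f,\mu\rangle=\int f\,d\mu$ and $L_gR_hf(u)=f(guh)$. Our purpose is to give a simple proof of the main theorem of Diaconis and Hough \cite[Theorem 1]{DH}.

\begin{theorem}\label{main}
Suppose that $\mu$ satisfies i.--iii., and let $f\in C_c(G)$. As $N\to\infty$,
\begin{equation}\label{weak}
\sup_{g,h\in G}\left|\left\langle L_gR_hf,\ \mu^{*N}-d_{\sqrt N}\nu\right\rangle\right|=o_{\mu,f}\left(N^{-2}\right).
\end{equation}
If moreover $f$ is Lipschitz and $\mu$ satisfies Cram\'er's condition
\begin{equation}\label{cramer}
\sup_{|\alpha|>1}|\hat\mu_{\ab}(\alpha)|<1,
\end{equation}
then
\begin{equation}\label{strong}
\sup_{g,h\in G}\left|\left\langle L_gR_hf,\ \mu^{*N}-d_{\sqrt N}\nu\right\rangle\right|=O_{\mu,f}\left(N^{-\frac52}\right).
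\end{equation}
\end{theorem}

\begin{rem}
In \cite{DH} the measure is assumed to have compact support and full dimension. We need only i.\ in place of the former, and make no separate use of the latter. The other two theorems of \cite{DH}, which concern walks on discrete groups, are not treated here.
\end{rem}

\begin{rem}
Condition iii.\ says that $\mu_{\ab}$ is not carried by a \emph{coset} of a proper closed subgroup of $\bR^2$. This is the sense in which the hypothesis of \cite{DH} is quoted in \cite{H19} and \cite{BB23}. Cosets must be excluded, since otherwise $\mu^{*N}$ lives on a family of evenly spaced parallel planes, and a translate of a small bump can miss all of them.
\end{rem}

The proof rests on one estimate for the Euclidean characteristic function of the walk. With $\alpha\in\bR^2$ the abelian frequency and $\xi\in\bR$ the central frequency, it reads
\begin{equation}\label{intro_bound}
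\left|\widehat{\mu^{*N}}(\alpha,\xi)\right|\ll_A\big(1+N\min(1,|\xi|)\big)^{-A}\Big(1+N\big(1-|\hat\mu_{\ab}(2\alpha)|^2\big)\Big)^{-A}.
\end{equation}
Decay in $\xi$ is obtained, as in \cite{DH}, by exchanging neighboring blocks of steps. Decay in $\alpha$ is obtained by a different exchange, of single steps between two independent copies of the walk. The difference of the two phases is linear in the signs which record these exchanges, so the average over the signs is a product of cosines. The resulting bound holds for every $\alpha$ and loses no power of $\log N$.

A second observation gives the rate. Estimate (\ref{intro_bound}) survives if one step is dilated by a factor $r\le\sqrt N$. The dilation multiplies the leading error in a Lindeberg replacement by $r^3$, so this error is $r^{-3}$ times a quantity which (\ref{intro_bound}) already controls.

These two observations replace most of the argument of \cite{DH}. We do not evaluate the Gaussian characteristic function, either for finite $N$ or in the limit. We do not expand in powers of the area, carry a cubic correction through the replacement, or approximate the characteristic function near the points of the large spectrum. The outside facts used are the central limit theorem in the plane, a standard moment inequality, Fourier inversion, and the basic properties of Brownian motion and its area.

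\section*{History}

The uniform local limit theorem for non-lattice walks on $\bR^d$ is due to Stone \cite{S65}. On groups of polynomial growth, Alexopoulos \cite{A02a,A02b} treated walks which have a density or live on a discrete group. For general centered measures of compact support on $\bH(\bR)$, Breuillard \cite{B05} used unitary representations to prove (\ref{weak}) for one-sided translations, and for two-sided translations under (\ref{cramer}). Diaconis and Hough \cite{DH} removed this last restriction and proved (\ref{strong}).

Later work has extended their method to all simply connected nilpotent Lie groups. Hough \cite{H19} obtains the optimal rate under Cram\'er's condition, by reducing to the theorem of Alexopoulos. B\'enard and Breuillard \cite{BB23} allow non-centered measures and need only finitely many moments. Their uniform theorem restricts the size of one of the two translations, and their effective rate loses a factor $N^\epsilon$. Neither paper contains the whole of Theorem \ref{main}.

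Several ingredients below are borrowed. From \cite{DH} come the block exchange of Lemma \ref{central}, the use of Lindeberg replacement on the characteristic function, the treatment of translations as shears of frequency space, and the idea that the large spectrum is sparse. The identity in Lemma \ref{abelian} is a form of Weyl differencing, related to the symmetrization of quadratic forms by G\"otze \cite{G79} and Bentkus and G\"otze \cite{BG96}. The dilation in Proposition \ref{gaussian} is modeled on the finite difference proof of the Landau--Kolmogorov inequalities. Approximation by band-limited functions is classical, see \cite{Br68}. The contribution of this note is the majorant (\ref{intro_bound}) and the short route from it to the theorem.

\section*{Notation and conventions}

The Euclidean norm is $|\cdot|$, and $\|\cdot\|_s$ is the $L^s$ norm of a function or random variable. For $v=(x,y)$ set $v^\perp=(-y,x)$ and $v\wedge v'=v^\perp\cdot v'$. Convolution on $G$ is written $*$, and Euclidean convolution on $\bR^3$ is written $\star$. The relation $X\ll Y$ means $|X|\le CY$. Constants, including the small positive constants $c$, may depend on $\mu$ and $f$, but never on $N$, $g$ or $h$. We assume $N\geq2$.

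We use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} in the following form. If $s\ge2$ and $Y_1,\dots,Y_n$ are independent centered random vectors in $\bR^2$, then
\begin{equation}\label{MZ}
\Big\|\sum_iY_i\Big\|_s^2\ll_s\sum_i\|Y_i\|_s^2.
\end{equation}

\section{Background to Theorem \ref{main}}\label{background}

From now on $[x,y,z]$ is identified with $(v,t)\in\bR^2\times\bR$, where $v=(x,y)$ and $t=z-\frac12xy$. This change of coordinates preserves the moment condition and the class of compactly supported Lipschitz functions. The dilations become $d_r(v,t)=(rv,r^2t)$, and a product of elements $u_i=(X_i,Z_i)$ is given by
\begin{equation}\label{product}
u_1\cdots u_N=\Big(\sum_iX_i,\ \sum_iZ_i+\frac12\sum_{i<k}X_i\wedge X_k\Big).
\end{equation}
Put $e_{\alpha,\xi}(v,t)=e^{\ii(\alpha\cdot v+\xi t)}$, and $\hat\tau(\alpha,\xi)=\langle e_{\alpha,\xi},\tau\rangle$ for a finite signed measure $\tau$. By (\ref{product}), for $a,u,b\in G$,
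\begin{equation}\label{shear}
e_{\alpha,\xi}(aub)=e_{\alpha,\xi}(ab)\,e_{\alpha+\xi\ell,\xi}(u),\qquad \ell=\ell(a,b)=\tfrac12\big(p(a)-p(b)\big)^\perp.
\end{equation}

By iii., the covariance matrix of $\mu_{\ab}$ is non-degenerate. Let $W$ be a planar Brownian motion with this covariance, let $\bar t=\int t\,d\mu$, and define $\nu$ to be the law at time $s=1$ of the process
\begin{equation}
\Big(W_s,\ s\bar t+\frac12\int_0^sW\wedge dW\Big).
\end{equation}
This process has stationary independent increments in $G$, so Brownian scaling gives $d_{\sqrt N}\nu=\nu^{*N}$. The measure $\nu$ satisfies i.--iii.\ and (\ref{cramer}). It gives the same integral as $\mu$ to $t$ and to every polynomial in $v$ of degree at most 2. That $\nu$ is the limit of $d_{1/\sqrt N}\mu^{*N}$ is classical, and also follows from Proposition \ref{gaussian} below.

\subsection{The abelian frequencies}
For $\sigma\in\{\mu,\nu\}$ and independent $X,X'$ of law $\sigma_{\ab}$, let
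\begin{equation}
q_\sigma(\alpha)=\E\sin^2\big(\alpha\cdot(X-X')\big)=\tfrac12\left(1-|\hat\sigma_{\ab}(2\alpha)|^2\right),
\end{equation}
and abbreviate $q=q_\mu$.

\begin{lemma}\label{q_lemma}
The function $q$ is even, continuous, at most 1, and positive away from the origin. It satisfies $q\ll q_\nu$ and
\begin{equation}\label{subadditive}
q(\alpha-\beta)\le2q(\alpha)+2q(\beta).
\end{equation}
For $|\alpha|\le1$ one has $q(\alpha)\gg|\alpha|^2$. Under (\ref{cramer}), $q(\alpha)\gg1$ for $|\alpha|\ge1$.
\end{lemma}

\begin{proof}
Positivity is condition iii., and the last claim is immediate from (\ref{cramer}). The bound $q(\alpha)\gg|\alpha|^2$ holds near 0 because the covariance is non-degenerate, and on the rest of the unit disc by compactness. Since $\nu_{\ab}$ is Gaussian, $q(\alpha)\ll\min(1,|\alpha|^2)\ll q_\nu(\alpha)$. Finally, (\ref{subadditive}) follows from $|\sin(a-b)|\le|\sin a|+|\sin b|$.
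\end{proof}

\subsection{Test functions}
Call a continuous integrable function on $\bR^3$ \emph{$T$-band-limited} if its Fourier transform is supported in the ball of radius $T$ about 0. For $\ell\in\bR^2$ define the tube
\begin{equation}
\Omega(T,\ell)=\{(\alpha,\xi):|\xi|\le T,\ |\alpha-\xi\ell|\le T\},
\end{equation}
whose volume is $2\pi T^3$.

\begin{lemma}\label{inversion}
If $F$ is $T$-band-limited, $\tau$ is a finite signed measure and $g,h\in G$, then
\begin{equation}
|\langle L_gR_hF,\tau\rangle|\le\|F\|_1\int_{\Omega(T,\ell(g,h))}|\hat\tau(\alpha,\xi)|\,d\alpha\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=\int\tilde F(\alpha,\xi)e_{\alpha,\xi}\,d\alpha\,d\xi$, where $|\tilde F|\le\|F\|_1$ and $\tilde F$ vanishes unless $|\alpha|,|\xi|\le T$. By (\ref{shear}), $|\langle L_gR_he_{\alpha,\xi},\tau\rangle|=|\hat\tau(\alpha+\xi\ell(g,h),\xi)|$.
\end{proof}

Fix a non-negative 1-band-limited Schwartz function $\kappa$ of integral 1, and set $f_T=f\star\kappa_T$, where $\kappa_T(u)=T^3\kappa(Tu)$. Then $f_T$ is $T$-band-limited and $\|f_T\|_1\le\|f\|_1$.

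\section{The characteristic function of the walk}

\subsection{Reduction to a central limit theorem}
We estimate at once all of the measures which arise in the replacement argument. By a \emph{hybrid} we mean a measure
\begin{equation}\label{hybrid}
\lambda=\mu^{*(j-1)}*d_r\rho*\nu^{*(N-j)},\qquad 1\le j\le N,\quad 1\le r\le\sqrt N,\quad\rho\in\{\mu,\nu\}.
\end{equation}
Both $\mu^{*N}$ and $\nu^{*N}$ are hybrids. A hybrid is the law of a product $u_1\cdots u_N$ of independent steps $u_i=(X_i,Z_i)$. There is an interval $I$ of $n\geq\frac{N-1}2\ge\frac N4$ consecutive indices on which the steps have a common law $\sigma\in\{\mu,\nu\}$. Define
\begin{equation}
M(\alpha,\xi)=\big(1+N\min(1,|\xi|)\big)\big(1+Nq(\alpha)\big).
\end{equation}

\begin{proposition}\label{majorant}
For every $A\geq 1$,
\begin{equation}
|\hat\lambda(\alpha,\xi)|\ll_AM(\alpha,\xi)^{-A},
\end{equation}
uniformly over all hybrids $\lambda$, all $\alpha\in\bR^2$, and all $\xi$ in any fixed bounded set. Under (\ref{cramer}) the bound is uniform over all $\xi\in\bR$.
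\end{proposition}

The two factors of $M$ are obtained separately.

\begin{lemma}\label{central}
With the same uniformity, $|\hat\lambda(\alpha,\xi)|\ll\exp\big(-cN\min(1,|\xi|)\big)$.
\end{lemma}

\begin{proof}
Assume $\xi\ne0$ and let $m\ge1$. Within $I$, mark off $\lfloor n/2m\rfloor$ disjoint pairs of adjacent blocks of $m$ steps. If the two blocks of a pair have products $(U,t)$ and $(V,t')$, then the product of the pair, taken in one order or the other, is
\[
(U+V,\ t+t')\cdot\big(0,\pm\tfrac12U\wedge V\big).
\]
The second factor is central. Choose the order in each pair by an independent fair coin, which does not alter the law of the product. Averaging over the coins first gives
\begin{equation}\label{swap}
|\hat\lambda(\alpha,\xi)|\le\Big(\E\big|\cos\big(\tfrac\xi2U\wedge V\big)\big|\Big)^{\lfloor n/2m\rfloor},
\end{equation}
with $U,V$ independent of law $\sigma_{\ab}^{*m}$. It remains to find $m\ll1/\min(1,|\xi|)$ for which the expectation is at most $1-c$.

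For small $\xi$ take $m=\lceil1/|\xi|\rceil$. By the central limit theorem in the plane, as $\xi\to0$ the variable $|\xi|\,U\wedge V$ converges in law to the wedge product of two independent non-degenerate Gaussian vectors. This limit has no atoms, so the expectation tends to a number less than 1. This settles a range $0<|\xi|\le\xi_0$.

For $|\xi|>\xi_0$ take $m=1$. Then
\[
2\,\E\cos^2\big(\tfrac\xi2U\wedge V\big)=1+\E\cos(\xi U^\perp\cdot V)\le1+\E|\hat\sigma_{\ab}(\xi U^\perp)|.
\]
For some $\delta>0$ the event $\delta\le|U|\le\delta^{-1}$ has positive probability. On this event $|\hat\sigma_{\ab}(\xi U^\perp)|\le1-c$. This follows from iii.\ and compactness when $\xi$ is bounded, and holds for all $|\xi|>\xi_0$ under (\ref{cramer}). Apply Cauchy--Schwarz to finish.
\end{proof}

\begin{lemma}\label{abelian}
For every $A\ge1$, all hybrids $\lambda$ and all $(\alpha,\xi)\in\bR^3$,
\begin{equation}
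|\hat\lambda(\alpha,\xi)|^2\ll_A\frac{(1+N|\xi|)^{2A}}{(1+Nq(\alpha))^A}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $Nq(\alpha)\ge1$. Let $\uu=(u_1,\dots,u_N)$, and let $\uu'$ be an independent copy, with $u_i'=(X_i',Z_i')$. By (\ref{product}), $e_{\alpha,\xi}(u_1\cdots u_N)=e^{\ii\Phi(\uu)}$, where $\Phi$ is a real polynomial of degree at most 2. Therefore
\[
\Phi(\uu)-\Phi(\uu')=\nabla\Phi\Big(\frac{\uu+\uu'}2\Big)\cdot(\uu-\uu')=\sum_{i=1}^N\theta_i,
\]
where, with $D_i=X_i-X_i'$,
\begin{align*}
\theta_i&=\alpha\cdot D_i+\eta_i,\qquad\eta_i=\xi\,(\ell_i\cdot D_i+Z_i-Z_i'),\\
\ell_i&=\frac14\Big(\sum_{k<i}(X_k+X_k')-\sum_{k>i}(X_k+X_k')\Big)^\perp.
\end{align*}
Exchanging $u_i$ with $u_i'$ preserves the joint law of $(\uu,\uu')$. It reverses the sign of $\theta_i$ and fixes every other $\theta_k$. Averaging over all $2^N$ sets of exchanges yields the identity
\begin{equation}\label{cosines}
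|\hat\lambda(\alpha,\xi)|^2=\E\,e^{\ii(\theta_1+\dots+\theta_N)}=\E\prod_{i=1}^N\cos\theta_i.
\end{equation}

Keep only the factors with $i\in I$, and put $H=\sum_{i\in I}\eta_i^2$. Since $|\cos\theta|\le e^{-\frac12\sin^2\theta}$ and $\sin^2\theta_i\ge\frac12\sin^2(\alpha\cdot D_i)-\eta_i^2$,
\[
\prod_{i=1}^N|\cos\theta_i|\le\min\Big(1,\ e^{H/2}\prod_{i\in I}e^{-\frac14\sin^2(\alpha\cdot D_i)}\Big).
\]
Let $Q=nq_\sigma(\alpha)$, so that $Q\gg Nq(\alpha)$ by Lemma \ref{q_lemma}. The $D_i$ are independent and $e^{-s/4}\le1-s/8$ for $0\le s\le1$. Hence the product over $I$ on the right has expectation at most $e^{-Q/8}$. Splitting according to whether $H>Q/8$, we obtain
\begin{equation}\label{split}
|\hat\lambda(\alpha,\xi)|^2\le\Prob(H>Q/8)+e^{-Q/16}.
\end{equation}

By (\ref{MZ}), $\|\ell_i\|_{2A}^2\ll_AN+r^2\le2N$. As $\ell_i$ is independent of $D_i$, it follows that $\|\eta_i\|_{2A}^2\ll_AN\xi^2$ for $i\in I$, and so $\|H\|_A\ll_AN^2\xi^2$. By Markov's inequality, the right side of (\ref{split}) is $\ll_A(1+N|\xi|)^{2A}Q^{-A}$.
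\end{proof}

\begin{proof}[Proof of Proposition \ref{majorant}]
If $|\xi|>1$, then Lemma \ref{central} suffices, because $M\le(1+N)^2$. If $|\xi|\le1$, multiply the bounds of the two lemmas, using $3A$ in the second:
\[
|\hat\lambda(\alpha,\xi)|^3\ll_Ae^{-cN|\xi|}\frac{(1+N|\xi|)^{6A}}{(1+Nq(\alpha))^{3A}}\ll_AM(\alpha,\xi)^{-3A}.\qedhere
\]
\end{proof}

\subsection{Quantitative Gaussian approximation}
Write $\tau_N=\mu^{*N}-\nu^{*N}$, and let
\[
\cB=\{(\alpha,\xi):|\alpha|\le1,\ |\xi|\le1\},\qquad K=K(\alpha,\xi)=1+N|\alpha|^2+N|\xi|.
\]
Lemma \ref{q_lemma} shows that $M\gg K$ on $\cB$. Rescaling $\alpha$ by $\sqrt N$ and $\xi$ by $N$ gives
\begin{equation}\label{K_integral}
\int_{\bR^3}K^{-3}\,d\alpha\,d\xi\ll N^{-2}.
\end{equation}

\begin{proposition}\label{gaussian}
On $\cB$ one has $|\hat\tau_N|\ll N^{-\frac12}K^{-3}$. Consequently,
\begin{equation}\label{box}
\int_\cB|\hat\tau_N|\,d\alpha\,d\xi\ll N^{-\frac52}.
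\end{equation}
\end{proposition}

\begin{proof}
Fix $(\alpha,\xi)\in\cB$ and set $r=\sqrt NK^{-7}$. If $r<1$, then Proposition \ref{majorant} gives $|\hat\tau_N|\ll K^{-10}\le N^{-\frac12}K^{-3}$. So assume that $1\le r\le\sqrt N$.

Let $\Delta=\hat\mu-\hat\nu$. For all real $x,y$,
\[
e^{\ii(x+y)}=1+\ii x+\Big(\ii y-\frac{x^2}2\Big)-\Big(xy+\frac{\ii x^3}6\Big)+O(x^4+y^2).
\]
Take $x=\beta\cdot v$ and $y=\zeta t$, and integrate against $\mu-\nu$. The first three terms cancel, leaving, for all $(\beta,\zeta)\in\bR^3$,
\[
\Delta(\beta,\zeta)=P(\beta,\zeta)+O(|\beta|^4+\zeta^2),
\]
where the polynomial $P$ satisfies $P(r\beta,r^2\zeta)=r^3P(\beta,\zeta)$. Eliminating $P$ between the expansions at $(\beta,\xi)$ and at $(r\beta,r^2\xi)$ gives
\begin{equation}\label{dilate}
\Delta(\beta,\xi)=r^{-3}\Delta(r\beta,r^2\xi)+O\big(r(|\beta|^4+\xi^2)\big).
\end{equation}

Now telescope:
\[
\tau_N=\sum_{j=1}^N\mu^{*(j-1)}*(\mu-\nu)*\nu^{*(N-j)}.
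\]
Let $a$ and $b$ be independent with laws $\mu^{*(j-1)}$ and $\nu^{*(N-j)}$, and put $\beta=\alpha+\xi\ell(a,b)$. By (\ref{shear}), the $j$th summand has characteristic function $\E[e_{\alpha,\xi}(ab)\Delta(\beta,\xi)]$. Insert (\ref{dilate}). Again by (\ref{shear}),
\[
\E\big[e_{\alpha,\xi}(ab)\Delta(r\beta,r^2\xi)\big]
\]
is the difference of the characteristic functions at $(\alpha,\xi)$ of the two hybrids (\ref{hybrid}) with $\rho=\mu$ and $\rho=\nu$. By Proposition \ref{majorant} it is $O(K^{-24})$. For the error in (\ref{dilate}), inequality (\ref{MZ}) gives
\[
\E|\beta|^4+\xi^2\ll|\alpha|^4+N^2\xi^4+\xi^2\ll N^{-2}K^4.
\]
Summing over $j$,
\[
|\hat\tau_N(\alpha,\xi)|\ll N\left(r^{-3}K^{-24}+rN^{-2}K^4\right)=2N^{-\frac12}K^{-3}.
\]
The bound (\ref{box}) now follows from (\ref{K_integral}).
\end{proof}

\section{Proof of Theorem \ref{main}, Cram\'er case}

Take $T=N^3$. Since $f$ is Lipschitz, $\|f-f_T\|_\infty\ll N^{-3}$. Lemma \ref{inversion} therefore gives, with $\ell=\ell(g,h)$,
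\begin{equation}
|\langle L_gR_hf,\tau_N\rangle|\ll N^{-3}+\int_\cB|\hat\tau_N|+\int_{\Omega(T,\ell)\setminus\cB}|\hat\tau_N|.
\end{equation}
The first integral is $O(N^{-\frac52})$ by (\ref{box}). Outside $\cB$ either $|\xi|>1$ or $|\alpha|>1$, and in both cases $M\gg N$, by (\ref{cramer}) and Lemma \ref{q_lemma}. Thus $|\hat\tau_N|\ll N^{-12}$ there, by Proposition \ref{majorant}. The tube has volume $2\pi N^9$, so the second integral is $O(N^{-3})$. This proves (\ref{strong}).\qed

\section{Proof of Theorem \ref{main}, general case}

Without Cram\'er's condition, the tube may pass through distant points at which $q$ is very small. The next lemma shows that the majorant has little mass there.

\begin{lemma}\label{tube}
For fixed $T\ge1$, as $N\to\infty$,
\begin{equation}
\sup_{\ell\in\bR^2}\int_{\Omega(T,\ell)\setminus\cB}M^{-3}\,d\alpha\,d\xi=o\left(N^{-2}\right).
\end{equation}
\end{lemma}

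\begin{proof}
Fix $\Lambda\ge T$ and put $w(\alpha)=(1+Nq(\alpha))^{-3}$. Let $\cD$ be any closed disc of radius $2\Lambda$, and let $\alpha_0$ minimize $q$ on $\cD$. By (\ref{subadditive}), $q(\alpha-\alpha_0)\le4q(\alpha)$ for $\alpha\in\cD$. Since $q(\alpha)\gg|\alpha|^2$ on the unit disc, and $q$ is bounded below on $1\le|\alpha|\le4\Lambda$,
\begin{equation}\label{disc}
\int_\cD w\le4^3\int_{|\alpha|\le4\Lambda}w\le\frac CN+O_\Lambda(N^{-3})\le\frac{2C}N
\end{equation}
for $N\ge N_0(\Lambda)$. Here $C$ does not depend on $\Lambda$ or $\cD$.

The part of the tube with $|\xi|>1$ contributes $O_T(N^{-3})$. In the remaining part of $\Omega(T,\ell)\setminus\cB$ we have $|\alpha|>1$ and $M^{-3}=(1+N|\xi|)^{-3}w(\alpha)$, and by symmetry we may take $\xi\ge0$. If $\xi|\ell|\le\Lambda$, then $1<|\alpha|\le2\Lambda$, so these points contribute $O_\Lambda(N^{-3})$. This disposes of the case $\ell=0$.

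If $\ell\neq0$, let $s=\Lambda/|\ell|$ and cut the rest of the tube into the pieces $ks\le\xi\le(k+1)s$, for $k\ge1$. On the $k$th piece, $\alpha$ lies in the disc of radius $2\Lambda$ about $ks\ell$. For each $\alpha$, the condition $|\alpha-\xi\ell|\le T$ confines $\xi$ to an interval of length at most $2T/|\ell|=2Ts/\Lambda$. By (\ref{disc}), these pieces together contribute at most
\[
\frac{2C}N\cdot\frac{2T}\Lambda\sum_{k\ge1}\frac s{(1+Nks)^3}\le\frac{4CT}{\Lambda N}\int_0^\infty\frac{d\xi}{(1+N\xi)^3}=\frac{2CT}{\Lambda N^2}.
\]
All of these bounds are uniform in $\ell$, and $\Lambda$ may be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of (\ref{weak})]
Let $F$ be a fixed band-limited function. Apply Lemma \ref{inversion}. Outside $\cB$ use Proposition \ref{majorant} with $A=3$ and Lemma \ref{tube}. Inside $\cB$ use (\ref{box}) for $\tau_N$, and Proposition \ref{majorant} with (\ref{K_integral}) for $\mu^{*N}$ and $\nu^{*N}$. This gives, uniformly in $g$ and $h$,
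\begin{equation}\label{band}
\langle L_gR_hF,\tau_N\rangle=o_F(N^{-2}),\qquad\langle L_gR_hF,\mu^{*N}+\nu^{*N}\rangle\ll_FN^{-2}.
\end{equation}

To pass to $f\in C_c(G)$, let $\omega(u)=(1+|u|)^{-4}$ on $\bR^3$. The function $\Theta=\omega\star\kappa$ is 1-band-limited, and $\Theta\gg\omega$ because $\omega(u-u')\ge\omega(u)\omega(u')$. As $T\to\infty$, $f_T\to f$ uniformly. Outside a fixed large ball $f$ vanishes, and the decay of $\kappa$ gives $|f_T(u)|\ll T^3(T|u|)^{-4}$. Hence $|f-f_T|\le\epsilon_T\Theta$ for some $\epsilon_T\to0$, and
\[
|\langle L_gR_hf,\tau_N\rangle|\le|\langle L_gR_hf_T,\tau_N\rangle|+\epsilon_T\langle L_gR_h\Theta,\mu^{*N}+\nu^{*N}\rangle.
\]
Applying (\ref{band}) to $f_T$ and to $\Theta$,
\[
\limsup_{N\to\infty}\ N^2\sup_{g,h\in G}|\langle L_gR_hf,\tau_N\rangle|\ll\epsilon_T,
\]
with a constant independent of $T$. Let $T\to\infty$.
\end{proof}

\begin{thebibliography}{99}

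\bibitem{A02a} G.~K. Alexopoulos, \emph{Centered densities on Lie groups of polynomial volume growth}, Probab. Theory Related Fields \textbf{124} (2002), 112--150.

\bibitem{A02b} G.~K. Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. \textbf{30} (2002), 723--801.

\bibitem{BB23} T. B\'enard and E. Breuillard, \emph{Local limit theorems for random walks on nilpotent Lie groups}, arXiv:2304.14551.

\bibitem{BG96} V. Bentkus and F. G\"otze, \emph{Optimal rates of convergence in the CLT for quadratic forms}, Ann. Probab. \textbf{24} (1996), 466--490.

\bibitem{Br68} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem{B05} E. Breuillard, \emph{Local limit theorems and equidistribution of random walks on the Heisenberg group}, Geom. Funct. Anal. \textbf{15} (2005), 35--82.

\bibitem{CT} Y.~S. Chow and H. Teicher, \emph{Probability Theory: Independence, Interchangeability, Martingales}, 3rd ed., Springer, 1997.

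\bibitem{DH} P. Diaconis and R. Hough, \emph{Random walk on unipotent matrix groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021); arXiv:1512.06304.

\bibitem{G79} F. G\"otze, \emph{Asymptotic expansions for bivariate von Mises functionals}, Z. Wahrsch. Verw. Gebiete \textbf{50} (1979), 333--355.

\bibitem{H19} R. Hough, \emph{The local limit theorem on nilpotent Lie groups}, Probab. Theory Related Fields \textbf{174} (2019); arXiv:1801.02530.

\bibitem{S65} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. \textbf{36} (1965), 546--551.

\end{thebibliography}

\end{document}
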